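\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ba}{\backslash}
\newcommand{\Mo}{M^\circ}
\newcommand{\Po}{P^\circ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[$N$-detachable pairs without exchanges]{$N$-detachable pairs in $3$-connected matroids without $\Delta$-$Y$ exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a $3$-connected minor, with at least four elements, of a $3$-connected matroid $M$. Two elements are $N$-detachable if deleting both, or contracting both, leaves a $3$-connected matroid with an $N$-minor. Brettell, Whittle and Williams described the matroids in which no such pair can be found even after a $\Delta$-$Y$ or $Y$-$\Delta$ exchange. We allow no exchange. We prove that if $M$ has no $N$-detachable pair and $|E(M)|-|E(N)|\ge 10^4$, then, for some copy of $N$, all but at most two elements of $E(M)-E(N)$ lie in one structure from an explicit list of spikes, accordions and paddles. The number two is best possible.
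\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. A matroid \emph{has an $N$-minor} when one of its minors is isomorphic to $N$. Two elements $x,y$ of $M$ form an \emph{$N$-detachable pair} if at least one of $M\ba x\ba y$ and $M/x/y$ is $3$-connected and has an $N$-minor.

Suppose that $|E(N)|\ge4$ and $|E(M)|-|E(N)|\ge10$. Brettell, Whittle and Williams \cite{I,II,III} proved that such a pair exists in $M$, or in a matroid obtained from $M$ by one $\Delta$-$Y$ or $Y$-$\Delta$ exchange, unless all but at most one element of $E(M)-E(N)$ lie in a spike-like $3$-separator. They also treat differences down to five. The exchange disposes of the troublesome triangles and triads, but it changes the matroid, and they ask what happens without it \cite[Section~7]{III}. When there is no minor to keep, this was answered by Brettell, Semple and Toft \cite{BST}, extending a theorem of Williams \cite{Wil}. They present their result as a step towards a splitter theorem. We prove such a theorem.

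\begin{theorem}\label{main}
Let $M$ be a $3$-connected matroid with a $3$-connected minor $N$, where $|E(N)|\ge4$ and $|E(M)|-|E(N)|\ge10^4$. Then either
\begin{enumerate}
\item $M$ has an $N$-detachable pair, or
\item there are a minor $N'\cong N$ of $M$ and a set $P$ containing all but at most two elements of $E(M)-E(N')$ such that, in $M$ or $M^*$, the set $P$ is
\begin{enumerate}[label=\rm(\alph*)]
\item a fan-spike,
\item a fan-spike with tip and cotip,
\item an accordion,
\item a hinged paddle,
\item a capped triad-paddle, or
\item the disjoint union of a triad-paddle and a possibly empty triangle-copaddle.
\end{enumerate}
In {\rm(a)--(e)}, at most one element of $E(M)-E(N')$ lies outside $P$, unless $|E(M)-P|=2$.
\end{enumerate}
\end{theorem}

The structures in (ii) are defined below. They are modelled on the matroids with no detachable pairs found in \cite{BST}; here they need only be part of $M$, and the rest of $M$ is controlled by $N$. The words ``at most two'' cannot be replaced by ``at most one''. The constant $10^4$ is not optimised, and for smaller differences Theorem~\ref{main} does not supersede \cite{III}. The proof does not use the main results of \cite{I,II,III} or \cite{BST}.

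Section~\ref{prelims} collects preliminaries. In Section~\ref{setup} we show that a matroid with no $N$-detachable pair has a long fan or a configuration that we call a cone. Section~\ref{covering} shows that a $3$-separator containing the removable elements, and certain fans, contains almost all of $E(M)-E(N')$. We apply this to each structure in Section~\ref{particular}, and finish the proof in Section~\ref{proof}. Section~\ref{epilogue} gives the example that needs two extra elements.

\subsection*{Particular $3$-separators}

A \emph{fan} is a sequence of at least three distinct elements whose consecutive triples are alternately triangles and triads. Its elements are alternately \emph{spokes} and \emph{rims}, the rims being the middle elements of its triangles and the outer elements of its triads. The first and last elements are its \emph{ends}, and the others form its \emph{interior}. An \emph{even fan} is a fan of even length, listed from its spoke end to its rim end.

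\begin{definition}
A \emph{fan-spike} is a union of at least two disjoint \emph{petals}, each an even fan or an ordered pair, such that, for any two petals, the first two elements of each together form a cocircuit, and the last two elements of each together form a circuit. A \emph{fan-spike with tip and cotip} is a union of one or more even fans that have the same spoke end and the same rim end, and are otherwise disjoint.
\end{definition}

The spike-like $3$-separators of \cite{III} are fan-spikes whose petals are pairs.

\begin{definition}\label{accordion}
Let $F=(t,y,\dots,x,s)$ be an even fan. A pair $A$ disjoint from $F$ is a \emph{$t$-leg} if $A\cup t$ is a triangle, a \emph{$y$-leg} if $A\cup\{t,y\}$ is a cocircuit, an \emph{$x$-leg} if $A\cup\{x,s\}$ is a circuit, and an \emph{$s$-leg} if $A\cup s$ is a triad. A \emph{left cap} of $F$ is a set disjoint from $F$ of one of the following kinds:
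\begin{enumerate}[label=\rm(L\arabic*)]
\item a pair that is both a $t$-leg and a $y$-leg;
\item a $4$-set $\{a,b,c,d\}$ with $t$-legs $\{a,b\},\{c,d\}$ and $y$-legs $\{a,c\},\{b,d\}$;
\item a set $\{a,b,c,d\}$ such that $(t,a,b,c,d)$ is a fan with spoke ends and $\{b,d\}$ is a $y$-leg.
\end{enumerate}
A \emph{right cap} is a left cap of the reversed fan in $M^*$. An \emph{accordion} is the union of $F$ with a left cap, a right cap, or one of each.
\end{definition}

A \emph{wing} is a fan whose ends are both rims; a triad is a wing. The \emph{tabs} of a wing are its first pair, its last pair and, if it is a triad, its remaining pair. A \emph{colouring} of some disjoint wings gives each tab a colour so that the tabs of a wing have different colours, and the union of any two tabs of the same colour is a circuit.

\begin{definition}
A \emph{triad-paddle} is a union of disjoint triads that has a colouring with colours $1,2,3$. A \emph{triangle-copaddle} is a triad-paddle of $M^*$. A \emph{hinged paddle} consists of at least two disjoint wings and one further element $w$, with a colouring in which colour $0$ is used, each tab of colour $0$ forms a triangle with $w$, and either
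\begin{enumerate}[label=\rm(H\arabic*)]
\item every wing has a tab of colour $0$ and a tab of colour $1$;
\item every wing is a triad, and only the colours $0,1,2,3$ are used; or
\item one wing has colours $1,2$, and the others are triads with colours $0,1,2$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $R$ be a triad-paddle. A pair disjoint from $R$ \emph{has colour $i$} if it forms a circuit with each tab of colour $i$. Let $K=\{c,f,f',g\}$ be a cocircuit disjoint from $R$ such that $\{c,f\}$ and $\{c,f'\}$ have different colours. Then $R\cup G$ is a \emph{capped triad-paddle} if either
\begin{enumerate}[label=\rm(K\arabic*)]
\item $G=K$, and $g$ lies in two pairs in $K$ that have different colours;
\item $G=K$, and $\{f,f',g\}$ is a triangle; or
\item $G=K\cup\{k,e\}$, where $(f,k,g,e,f')$ is a fan with spoke ends.
\end{enumerate}
\end{definition}

\section{Preliminaries}\label{prelims}

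Our terminology is that of \cite{Ox}. We write $E$ for the ground set of the matroid under discussion, and use each result also in its dual form. Apart from $N$, the $3$-connected matroids we consider have at least ten elements. ``By elimination'' means circuit or cocircuit elimination followed by orthogonality. Typically, $A\cup B$ and $B\cup C$ are circuits, some cocircuit meets $A\cup B\cup C$ in exactly the pair $B$, and we conclude that $A\cup C$ contains a circuit.

\subsection*{Connectivity}

Let $M$ be $3$-connected, and let $\lambda(X)=r(X)+r^*(X)-|X|$. We use the following standard facts, often without comment.
\begin{enumerate}[label=\rm(C\arabic*)]
\item For $e\notin X$, the difference $\lambda(X\cup e)-\lambda(X)$ is $1$, $0$ or $-1$ according as $e$ lies in neither, one or both of $\cl(X)$ and $\cl^*(X)$. Adding one element at a time shows that fans, and the structures defined above, are $3$-separating.
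\item The union of two $3$-separating sets with two common elements is $3$-separating (\emph{uncrossing}).
\item Let $X$ be $3$-separating with $|X|\ge2$ and $|E-X|\ge3$, and let $e\notin X$. Then $e$ lies in at most one of $\cl(X)$ and $\cl^*(X)$. Contracting $e$ in the first case, or deleting it in the second, destroys $3$-connectivity. This persists after removing all but at least two elements of $X$.
\item A simple matroid with a $3$-connected spanning restriction is $3$-connected. Thus, if $M\ba d\ba d'$ is $3$-connected, so is $M\ba d'$; and if $M\ba d/c$ is $3$-connected, so is $M/c$, unless $\{c,d\}$ lies in a triangle.
\item A line with at least four elements meets no triad, and deleting any one of its elements preserves $3$-connectivity.
\item For each $e$, one of $\si(M/e)$ and $\co(M\ba e)$ is $3$-connected \cite{Bix}.
\end{enumerate}

The first lemma is a form of Tutte's Triangle Lemma \cite{Tut}.

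\begin{lemma}\label{tutte}
Let $T$ be a triangle of $M$. If $T$ meets no triad, then $M\ba e$ is $3$-connected for at least two $e\in T$. If $T$ meets a triad, then $M\ba e$ is $3$-connected for each $e\in T$ that lies in no triad.
\end{lemma}

\begin{lemma}[Whittle \cite{Whi}]\label{whittle}
If $y$ lies in a rank-$3$ cocircuit $K$ of $M$, and $\cl(K)-y$ contains a triangle of $M/y$, then $\si(M/y)$ is $3$-connected.
\end{lemma}

This applies when $y$ lies in a \emph{quad}, that is, a $4$-element circuit that is also a cocircuit. It also applies when $y$ is next to a spoke end in a fan of length at least five.

\begin{lemma}[Lemos \cite{Lem}]\label{lemos}
Each cocircuit of $M$ contains an element $u$ such that $u$ is in a triangle or $M/u$ is $3$-connected.
\end{lemma}

\begin{lemma}\label{lift}
Let $y$ and $e$ be distinct elements of $M$.
\begin{enumerate}
\item If no triangle contains $\{y,e\}$ and $\si(M/y)/e$ is $3$-connected, then $M/e$ is $3$-connected.
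\item If $\si(M/y\ba e)$ is $3$-connected but $M\ba e$ is not, then $e$ is in a cocircuit $K$ such that $K-e$ lies in a line through $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $2$-separation of $M/e$ or of $M\ba e$, respectively. One side $U$ meets at most one parallel class of $M/y$, so it lies in a line through $y$. In (i), $e\in\cl(U)$, which puts $\{y,e\}$ in a triangle. In (ii), $e\in\cl^*(U)$.
\end{proof}

\subsection*{Fans}

\begin{lemma}\label{closing}
Consider fans of $M$ that each omit at least two elements.
\begin{enumerate}
\item No circuit contained in a fan contains a rim end of that fan.
\item A triangle containing an end of a wing contains a tab. A $4$-element circuit containing ends of two disjoint wings is a union of two tabs.
\item Let $A,C$ be distinct tabs of equal or disjoint wings, and let $B$ be a tab of a wing disjoint from these. If $A\cup B$ and $B\cup C$ are circuits, then $A$ and $C$ are in different wings, and $A\cup C$ is a circuit.
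\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, the fan is $2$-separating by (C1). Parts (ii) and (iii) follow from (i) by orthogonality and elimination.
\end{proof}

An element is \emph{internal} if it lies in both a triangle and a triad. A fan is \emph{maximal} if its sequence of triples cannot be extended.

\begin{lemma}[Oxley and Wu \cite{OW}]\label{ow}
Suppose that $M$ is not a wheel or whirl, and let $F$ be a maximal fan of length at least four. Then neither end of $F$ is internal. Every maximal fan that meets the interior of $F$ has the same interior, and the union of these fans is $F$ or has six elements.
\end{lemma}

Here $|E-F|\ge2$. Otherwise the first two elements of $F$, with the element of $E-F$ or the last element of $F$, form a triangle or triad, contrary to Lemma~\ref{ow} or (C4).

\subsection*{Retaining an $N$-minor}

Fix a $3$-connected matroid $N$ with $|E(N)|\ge4$. An element $e$ of a matroid $M$ is \emph{$N$-deletable} if $M\ba e$ has an $N$-minor, \emph{$N$-contractible} if $M/e$ has one, and \emph{$N$-flexible} if both hold. A \emph{labelling} is a pair $(C,D)$ with $M/C\ba D\cong N$, and the elements of $C\cup D$ are \emph{labelled}.

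A matroid is \emph{good} if it is $3$-connected and has an $N$-minor. In a good matroid $M$, an element $e$ is \emph{deletable} if $M\ba e$ is good, \emph{contractible} if $M/e$ is good, and \emph{removable} if it is either. A good matroid with no $N$-detachable pair is \emph{pair-free}. Thus, if $d$ is deletable in a pair-free matroid $M$, then $M\ba d$ has no deletable element.

The next lemma is a standard property of direct sums and $2$-sums.

\begin{lemma}\label{sum}
Let $N'\cong N$ be a minor of a matroid $M$, and let $(U,V)$ partition $E$ with $\lambda(U)\le1$. Then one of $U$ and $V$, called the \emph{small} side, has at most one element of $N'$. If $U$ is small, the elements of $U-\cl(V)$ are $N$-contractible, and those of $U-\cl^*(V)$ are $N$-deletable.
\end{lemma}

To \emph{reduce} a fan $F$ $k$ times, choose $k$ disjoint pairs of consecutive elements, delete their spokes, and contract their rims. The two neighbours of a contracted rim become parallel, and those of a deleted spoke become a series pair. So the result does not depend on the pairs chosen, up to an isomorphism fixing every element outside $F$.

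A triangle is \emph{live} if it has an $N$-contractible element, and a triad is \emph{live} if it has an $N$-deletable element. A \emph{live fan} is a fan of length at least four with a live triple.

\begin{lemma}\label{live}
A live fan $F$ can be reduced keeping an $N$-minor, after possibly swapping its interior elements when $|F|=4$. The same holds if liveness and $N$-minors are both understood after some fixed removals outside $F$.
\end{lemma}
\begin{proof}
By duality, let $f$ be $N$-contractible and in a triangle of $F$. If $f$ is a rim, we can delete a neighbour. So let the triangle be $\{f,r,x\}$ with rim $r$. Then $x$ is $N$-deletable, and if $x$ is in a triad of $F$ we can then contract $r$. Hence we may assume that $x$ is an end. If $|F|=4$, swap $f$ and $r$. Otherwise the same argument on the other side of $f$ leaves only the case $F=(x,r,f,r',x')$. Here $M/f\ba r\ba r'$ has an N-minor, and it equals $M/r\ba f\ba r'$. We used only that each element of a triple is in the closure, or coclosure, of the other two, and this survives removals outside $F$.
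\end{proof}

By Lemmas~\ref{tutte}, \ref{ow} and \ref{live}, in a good matroid other than a wheel or whirl, \emph{each spoke end of a live maximal fan is deletable, and each rim end is contractible}.

\section{Setup}\label{setup}

We first find many elements of triangles that can be contracted together.

\begin{lemma}\label{many}
If $M$ is good and has no contractible element, then $M$ has an independent set $X$ of at least $(r(M)-r(N))/3$ elements, each in a triangle, such that $M/X$ has an $N$-minor.
\end{lemma}
\begin{proof}
Choose $X$ maximal with the required properties other than size, and fix a triangle $T_x$ through each $x\in X$. Thus no element outside $\cl(X)$ that lies in a triangle is $N$-contractible in $M/X$. Extend $X$ to an independent set $X\cup W$ of size $r(M)-r(N)$ such that $M/(X\cup W)$ has a minor $N'\cong N$.

Let $e\in W$. Then $e$ is in no triangle and $M/e$ is not $3$-connected. Choose a maximal set $A_e$ containing $e$ with $|A_e|\ge3$, $\lambda_{M/e}(A_e-e)\le1$ and $|A_e\cap E(N')|\le1$. By Lemma~\ref{sum}, the last condition can be weakened to $|A_e\cap E(N')|\le2$ without changing its meaning. In particular, $A_e$ is closed. Put $V=E-A_e$. Then $\lambda(A_e)=2$ and $e\in\cl(A_e-e)\cap\cl(V)$. As $r(A_e)\ge3$, the set $V$ is not spanning.

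If $V\cup X$ is not spanning, some cocircuit avoids $\cl(V\cup X)$. By Lemma~\ref{sum}, its elements are $N$-contractible in $M/X/e$, and Lemma~\ref{lemos} gives a contradiction. So $V\cup X$ spans. Hence $r(A_e)\le|X\cap A_e|+2$, and so $|A_e\cap W|\le2$. Also, some $x(e)\in X$ is not in $\cl(V)$. Two elements of $T_{x(e)}$ lie in $A_e$, so $T_{x(e)}\subseteq A_e-e$.

Suppose that $x(e)=x(e')$ and $e\notin A_{e'}$. By uncrossing, $(A_e-e)\cup A_{e'}$ is $3$-separating, and it spans $e$. So $A_{e'}\subseteq A_e$ by maximality. Now suppose that three elements $e_1,e_2,e_3$ have the same $x(e_i)$. We may assume that $e_1\notin A_{e_3}$. Then $A_{e_3}\subseteq A_{e_1}$, so $e_2\notin A_{e_1}$, so $A_{e_2}$ contains all three; a contradiction. Thus $|W|\le2|X|$.
\end{proof}

A fan is \emph{long} if it has length at least $15$ and can be reduced three times keeping an $N$-minor. A \emph{cone} of \emph{size} $m$ in a good matroid $M$ consists of a \emph{tip} $x$ and disjoint \emph{legs} $L_i=\{c_i,f_i\}$, for $1\le i\le m$, such that each $L_i\cup x$ is a triangle, $\{x,c_1,\dots,c_m\}$ is independent, and $M/\{c_1,\dots,c_m\}$ has an $N$-minor. Note that if $m+1$ independent elements can be contracted keeping an $N$-minor, and each is in a triangle containing $x$, then discarding a suitable one leaves a cone of size $m$.

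A \emph{virtual cone} of $M$ is a cone of size $22$ in $M/s$, for some contractible $s$, such that each $L_i\cup\{x,s\}$ is a circuit of $M$, and $\{x,s\}$ lies in a cocircuit of $M$ with at most four elements.

\begin{lemma}\label{cone}
Let $M$ be good, with a cone of size $m\ge3$.
\begin{enumerate}
\item The tip $x$ is deletable.
\item If $L_1$ and $L_2$ meet no triad, then, for some deletable $d\in L_1\cup L_2$, the legs $L_3,\dots,L_m$ form a cone in $M\ba d$.
\item For each leg $L_i$ that meets a triad, let $F_i$ be a maximal fan starting at $x$ with the triangle $L_i\cup x$. These fans have disjoint interiors, and can be reduced simultaneously keeping an $N$-minor.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $x$ is $N$-deletable. A $2$-separation of $M\ba x$ would split every leg. Each side would then contain a rank-$3$ subset of the rank-$4$ set $L_1\cup L_2\cup L_3$, which is impossible. This proves (i).

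For (iii), $x$ is in no triad, so $L_i$ lies in the interior of $F_i$. If $F_i$ and $F_j$ had the same interior, that interior would be a fan containing the circuit $L_i\cup L_j$, contrary to Lemma~\ref{closing}(i). Now apply Lemmas~\ref{ow} and \ref{live}.

For (ii), we may assume that, for $i=1,2$, the matroid $M\ba f_i$ has a $2$-separation $(U_i,V_i)$, with $x\in U_i$, $c_i\in V_i$ and $U_i$ closed. As $x\notin\cl(V_i)$, all the other legs lie in $U_i$. Fix a copy of $N$ in $M\ba f_1\ba f_2/\{c_3,\dots,c_m\}$. If $U_1$ and $U_2$ are both small, then $|V_1\cap V_2|\ge2$, so $V_1\cup V_2\cup f_1$ is $3$-separating. Adding $x$ and then $f_2$ gives a $2$-separating set avoiding $L_3$; a contradiction. So some $V_i$ is small. By Lemma~\ref{tutte}, $M\ba c_i$ is $3$-connected. Thus $M\ba f_i\ba c_i$ is connected, and $c_i\in\cl(V_i-c_i)$. By Lemma~\ref{sum}, $c_i$ is $N$-deletable in $M\ba f_i/\{c_3,\dots,c_m\}$, and we take $d=c_i$.
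\end{proof}

\begin{lemma}\label{even}
Let $M$ be pair-free, and not a wheel or whirl. Then each long maximal fan has even length. In a cone of size five, at least four legs meet triads, and their fans $F_i$ are even. In particular, if $M$ has a long fan or a cone of size five, then $M$ has a contractible element.
\end{lemma}
\begin{proof}
Suppose that a long maximal fan has two spoke ends $t,t'$. Then $M\ba t$ is good and $M\ba t\ba t'$ has an $N$-minor, so $t'$ is in a triad of $M\ba t$. By orthogonality, the corresponding $4$-element cocircuit lies in the fan, contrary to the dual of Lemma~\ref{closing}(i). Two rim ends are excluded dually.

By Lemma~\ref{cone}(i), no deletable element leaves a cone of size three. So, in a cone of size five, at most one leg meets no triad. Three legs avoid $F_i$, so, by Lemma~\ref{live}, the far end of $F_i$ is not a spoke.
\end{proof}

\begin{lemma}\label{sort}
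Let $M$ be pair-free, and not a wheel or whirl. Let $X$ be an independent set of at least $1541$ elements, each in a triangle, such that $M/X$ has an $N$-minor. Then, up to duality, $M$ has a long fan or a cone of size five, or $M^*$ has a virtual cone. If $M$ has no contractible element, there is no need to dualise.
\end{lemma}
\begin{proof}
A fan containing $15$ elements of $X$ splits into three fans containing five each. By Lemma~\ref{live} these can be reduced in turn, so the fan is long. Assume that there is no such fan.

Repeatedly choose a remaining $c\in X$ and a triangle $T$ through it, with $T$ meeting a triad for as long as this is possible. If $T$ meets a triad, record a maximal fan having $T$ as a triple, and discard the elements of $X$ in maximal fans with the same interior. Otherwise record $T$ and $c$, and discard $X\cap T$. Each step discards at most $14$ elements, so we record at least $111$ objects. By Lemmas~\ref{ow} and \ref{live}, we can reduce all the recorded fans, using interior elements, and contract all the recorded elements, keeping an $N$-minor.

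Each recorded triangle, and each recorded fan with a spoke end, provides a triangle $T_i$ containing distinct elements $t_i$ and $y_i$, where $M\ba t_i$ is $3$-connected and the $y_i$ can be contracted together keeping an $N$-minor. The $y_i$ are independent, since one that comes from a fan lies in a triad avoiding the others. The remaining fans provide the dual configuration, and have contractible ends. So, up to duality, we have $56$ triangles $T_i$.

If an element is in six of them, there is a cone of size five. Otherwise at least $43$ are disjoint from $T_1$; consider only these. Their elements $y_i$ can be contracted together in the good matroid $M\ba t_1$, which has no deletable element. By Lemma~\ref{tutte}, $t_i$ is in a triad of $M\ba t_1$. So $M$ has a cocircuit $L_i\cup\{p,t_1\}$, where $L_i$ is a pair in $T_i$ and $p\in T_1-t_1$. We may take $22$ indices with the same $p$. For these, $L_i\cap T_j=\emptyset$ when $i\ne j$, by orthogonality and (C4). Choose $d_i\in L_i-y_i$. After contracting the $y_i$ we can delete all the $d_i$, and the triangles $T_i$ show that $p$ and the $d_i$ are coindependent in $M\ba t_1$. This is a virtual cone of $M^*$.
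\end{proof}

\begin{lemma}\label{step}
Let $M$ be pair-free, and not a wheel or whirl, with $r(M)-r(N)\ge5000$. Then $M$ or $M^*$ has a long fan, a cone of size five, or a virtual cone.
\end{lemma}
\begin{proof}
By Lemmas~\ref{many} and \ref{sort}, we may assume that $M$ has a contractible element $s$. If $M/s$ is a wheel or whirl, then $N$ is a smaller one, obtained by deleting at least $4999$ spokes and contracting rims. These spokes are coindependent and lie in triads of $M$, so Lemma~\ref{sort} applies to $M^*$. Otherwise apply Lemma~\ref{many} to $M/s$, giving $|X|\ge1667$, and choose a triangle of $M/s$ through each element of $X$.

Suppose that $s$ is in a cocircuit $K$ with $|K|\le4$. A chosen triangle that is not a triangle of $M$ meets $K-s$. If $23$ elements of $X$ have such triangles through one element of $K-s$, we obtain a virtual cone. Otherwise at least $1667-66$ elements of $X$ are in triangles of $M$, and Lemma~\ref{sort} applies.

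If there is no such $K$, then $M/s$ is pair-free by (C4). It has no contractible element, so $(M/s)^*$ has a virtual cone by Lemmas~\ref{even} and \ref{sort}. This is also a virtual cone of $M^*$. Indeed, in the notation of the last proof, $M\ba t_1$ is good, cocircuits of $M/s$ are cocircuits of $M$, and $T_1$ or $T_1\cup s$ is a circuit of $M$.
\end{proof}

\section{When the removable elements lie in a $3$-separator}\label{covering}

The use of flexible elements in the next proof is adapted from \cite[Lemma~5.4]{III}.

\begin{lemma}\label{cover}
Let $M$ be good, and not a wheel or whirl. Let $P$ be the union of disjoint $3$-separating sets $P_1$ and $P_2$, where $|P_1|\ge3$, $|P_2|\ne2$ and $|E-P|\ge3$. Suppose that each triangle or triad meeting both sets has two elements in $P_1$, and that $P$ contains every removable element and every live maximal fan. Then each labelling has at most two labelled elements outside $P$, and at most one if $|P_2|\le1$.
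\end{lemma}
\begin{proof}
\begin{sublemma}\label{flex}
Every $N$-flexible element is in $P$.
\end{sublemma}
Let $u\notin P$ be $N$-flexible. By (C6) and duality, assume that $\si(M/u)$ is $3$-connected. Then $u$ is in a triangle. No triangle through $u$ meets a triad, so, by Lemma~\ref{tutte}, the other two elements of any such triangle are deletable. They lie in the same set $P_i$. Now $\lambda_{M/u}(P_i)\le1$, so $P_i\cup u$ or $E-P_i$ lies in a line. In the first case $u$ is deletable by (C5). In the second, $u$ is in a triangle avoiding $P$. Both are contradictions.

\begin{sublemma}\label{spanned}
Each $N$-contractible $e\notin P$ is in the closure of a $3$-separating subset of $P$.
\end{sublemma}
Suppose first that $\si(M/e)$ is not $3$-connected. Then $M/e$ has a $2$-separation $(U,V)$ with $U$ small and $V$ closed, and $|U|\ge3$. As $M/e$ is cosimple, $U'=U-\cl^*_{M/e}(V)$ omits at most one element of $U$. The set $U'$ is $2$-separating in $M/e$, so it is $3$-separating in $M$ and spans $e$. By Lemma~\ref{sum} and \ref{flex}, $U'\subseteq P$.

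Now let $\si(M/e)$ be $3$-connected. Then $e$ is in a triangle $\{e,a,b\}$ meeting no triad, and it suffices to show that $a$ and $b$ are deletable. Suppose that $M\ba a$ has a $2$-separation $(U,V)$, with $e\in U$ and $b\in V$. By Lemma~\ref{tutte}, $M\ba e$ is $3$-connected, so $M\ba a\ba e$ is connected. If $U$ is small, then $e$ is $N$-deletable, contrary to \ref{flex}. So $U$ contains three elements of a copy of $N$ in $M\ba a/e$. Then $V$ has rank at most one in $M/e$, so $V\cup\{a,e\}$ lies in a line, contrary to (C5). This proves \ref{spanned}.

The set in \ref{spanned} has two elements in some $P_i$. By uncrossing, it lies in the maximal $3$-separating set $Z_i$ with $P_i\subseteq Z_i\subseteq P$. So each labelled $e\notin P$ can be assigned an index $i$, with $|P_i|\ge2$, such that $e\in\cl(Z_i)$ if $e$ is contracted, and $e\in\cl^*(Z_i)$ if $e$ is deleted. Suppose that $e$ and $e'$ have the same index and that $e$, say, is contracted. Removing $e'$ as labelled disconnects the connected matroid $M/e$. So $M/e$ is a parallel or series connection with basepoint $e'$, and each resulting component is also a minor after the opposite removal of $e'$. Thus $e'$ is $N$-flexible, contrary to \ref{flex}.
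\end{proof}

A \emph{terminal} of a set $P$ is an element of $P$ that lies in no circuit contained in $P$, or in no cocircuit contained in $P$. Equivalently, it lies in $\cl^*(E-P)$ or $\cl(E-P)$.

\begin{lemma}\label{terminal}
Let $M$ be good, and let $P$ be a $3$-separating set containing every removable element, with $|P|\ge3$ and $|E-P|\ge3$. Suppose that no terminal of $P$ is internal. Then either each labelling has at most one labelled element outside $P$, or two terminals are the ends of a fan of length at least four whose interior avoids $P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{cover}, we may assume that $M$ is a wheel or whirl, or has a live maximal fan not contained in $P$. In either case some fan of length at least four has a segment $(u,g_1,\dots,g_j,v)$, with $j\ge1$, that meets $P$ in $\{u,v\}$. If $j\ge2$, then $u$ and $v$ are terminals, by orthogonality. If $j=1$, we may assume that the fan continues $(u,g_1,v,h)$. If $h\in P$, then $g_1\in\cl(P)\cap\cl^*(P)$, and if $h\notin P$, then $v$ is an internal terminal. Neither is possible.
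\end{proof}

\section{Particular $3$-separators}\label{particular}

Call $M$ \emph{structured} if it satisfies Theorem~\ref{main}(ii). This is automatic if one of the listed structures omits at most two elements of $M$. So, whenever $P$ is already known to be such a structure, we assume that $|E-P|\ge3$. Wheels and whirls are even fans, so we exclude them too.

In each proof we find a good minor $\Mo$ in which the elements outside a maximal structure $P$ are not removable, and then apply Section~\ref{covering}. We write $\Po=P\cap E(\Mo)$.

\subsection*{Long fans}

\begin{proposition}\label{longfan}
A pair-free matroid $M$ with a long fan is structured.
\end{proposition}
\begin{proof}
By Lemma~\ref{even}, $M$ has a long maximal even fan $F=(t,y,\dots,x,s)$. For $i+j\le6$, obtain $M(i,j)$ by removing the first $i$ and the last $j$ elements of $F$, deleting spokes and contracting rims. What remains of $F$ is a fan whose ends are not internal, and $M(i,j)$ is $3$-connected. This follows by induction from Lemma~\ref{tutte}: after deleting a spoke end, a triangle through the new end, or a new triad through the other end when that is a spoke, would contradict (C5) or Lemma~\ref{closing}(i). The matroids $M(4,2)$ and $M(2,4)$ are good, and are isomorphic by a map fixing $E-F$.

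Say that the left end of the fan in $M(i,j)$ has \emph{type} $t$ or $y$ according as $i$ is even or odd, and that the right end has type $s$ or $x$ according as $j$ is even or odd. Orthogonality with the triples of $F$ gives the following. The triangles and triads avoiding $F$ are the same in $M(i,j)$ as in $M$. Those with just one element in $F$ consist of an end together with a leg of its type, as in Definition~\ref{accordion}. Moreover, \emph{each $t$-leg meets each $y$-leg, and each $x$-leg meets each $s$-leg}.

\begin{sublemma}\label{legs}
Let $i,j\ge1$ and $e\notin F$. If $e$ is deletable in $M(i,j)$, it is in a $y$-leg or an $s$-leg. If it is contractible, it is in a $t$-leg or an $x$-leg. In either case the type of the leg is not that of an end in $M(i,j)$.
\end{sublemma}
If $e$ is deletable, restore the removed elements one at a time until $M\ba t$ is reached, where $e$ is not deletable. At the step where deletability is lost, $e$ is in a triad with a rim end, by (C4). By (C3), the third element is outside $F$. The second assertion is dual. A leg of the type of an end would put $e$ in a triad or triangle preventing its removal. This proves \ref{legs}.

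A \emph{$(u,v)$-handle} is a set avoiding $F$ that is the interior of a fan of length at least four joining the two ends in $M(i,j)$, where these have types $u$ and $v$. This depends only on $u$ and $v$.

Suppose that there is a $(u,v)$-handle. Let $P$ be the union of $F$ and a maximal family of disjoint $(u,v)$-handles. By elimination, according as $(u,v)$ is $(t,s)$, $(y,x)$, $(t,x)$ or $(y,s)$, the set $P$ is a fan-spike with tip and cotip, a fan-spike, or a hinged paddle of kind (H1) in $M$ or in $M^*$. Let $\Mo=M(i,j)$ have end types $u,v$, with $i,j\in\{1,2\}$. A leg of any other type meets the first or last pair of a handle. So, by \ref{legs} and (C3), no element outside $P$ is removable in $\Mo$. Only the two ends can be terminals of $\Po$, and Lemma~\ref{terminal} shows that $M$ is structured.

Assume from now on that there is no handle.

\begin{sublemma}\label{cap}
If some $d\notin F$ is deletable in $M(4,2)$, then $F$ has a left cap.
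\end{sublemma}
Suppose not. Let $1\le i\le3$, and let $u$ denote the left end in $M(i,2)$, and also its type. We first show that if $B$ is a $u$-leg and $B\cup u$ is live, then $B\cup u$ is not a triple of a longer fan of $M(i,2)$. Otherwise take a maximal fan $\Phi=(u,b_1,b_2,\dots,e)$. It meets $F$ only in $u$, as there is no handle. The end $e$ is removable, so it lies in a leg $A$ as in \ref{legs}, and $A$ lies in the last triple by orthogonality. If $A$ is an $x$-leg, then $A$ is the last pair of $\Phi$, by orthogonality and after reordering if $|\Phi|=4$. Then $\Phi-u$ is a handle. So one of $A,B$ is a $t$-leg and the other is a $y$-leg. Hence they meet, and $|\Phi|$ is odd. Thus $|\Phi|=5$ and $A=\{b_2,e\}$, so $\Phi-u$ is a cap of kind (L3); a contradiction.

By \ref{legs}, $d$ is in a $y$-leg $\{d,g\}$. Then $M(3,2)\ba d/g\cong M(4,2)\ba d$ is good. By the last paragraph $\{d,g\}$ is in no triangle of $M(3,2)$, so $g$ is contractible there. An $x$-leg through $g$ would equal $\{d,g\}$ and be a handle, so $g$ is in a $t$-leg $\{g,f\}$. In the same way, $f$ is deletable in $M(2,2)$ and lies in a $y$-leg $\{f,g'\}$; and then $g'$ is contractible in $M(1,2)$ and lies in a $t$-leg $\{g',f'\}$.

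As there is no cap of kind (L1), consecutive legs in this sequence differ. If $g'=d$, then $\{g,f\}$ is a $y$-leg by elimination, giving such a cap. Likewise $f'\ne g$. But $\{g',f'\}$ meets $\{d,g\}$, so $f'=d$, and $\{d,g,f,g'\}$ is a cap of kind (L2). This proves \ref{cap}.

Let $P$ consist of $F$, a left cap if there is one, and a right cap if there is one. Put $\Mo=M(4,2)$. Each $y$-leg meets each left cap, and each $x$-leg meets each right cap. So \ref{legs}, \ref{cap}, its dual and (C3) show that no element outside $P$ is removable in $\Mo$. Each element of a cap lies in a circuit and in a cocircuit within $\Po$. As there is no handle, Lemma~\ref{terminal} completes the proof.
\end{proof}

\subsection*{Fan-spikes}

\begin{proposition}\label{spikes}
A pair-free matroid $M$ is structured if it has either
\begin{enumerate}
\item three live maximal even fans with the same ends $t,s$ and disjoint interiors; or
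\item a fan-spike with at least four petals in which $t$ is the first element of one petal, $s$ is the last element of another, and $M\ba t$, $M/s$ and $M\ba t/s$ are good.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), extend the three fans to a maximal fan-spike $P$ with tip and cotip. Let $(t,y,\dots,x,s)$ be a longest of the three, ordered as in Lemma~\ref{live}, and obtain $\Mo$ by reducing it at an interior pair. By (C5) and Lemmas~\ref{closing} and \ref{ow}, $y$ is in only one triangle, so
\[\Mo\cong\si(M/y)\cong M\ba t/y\cong M/s\ba x.\]
If all three fans have length four, the union of two interiors is a quad. So Lemma~\ref{whittle} shows that $\Mo$ is good. If $d\notin P$ is deletable in $\Mo$, then $M\ba t$ has a triad $\{y,d,g\}$. Since $y$ is in a circuit in $P-t$, we have $g\in P$, contrary to (C3). Dually, no element outside $P$ is contractible. The only possible terminals of $\Po$ are $t$ and $s$.

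In (ii), add petals to obtain a maximal fan-spike $P$, and let $\Mo=M\ba t/s$. As $s$ is in a circuit in $P-t$, and $t$ is in a cocircuit in $P-s$, the same argument shows that no element outside $P$ is removable in $\Mo$. The only possible terminals of $\Po$ are the neighbours of $s$ and $t$ in their petals.

In both cases, one possible terminal is in two triangles of $\Po$ that are otherwise disjoint. A triad through it would lie in $\Po$, so it is not an internal terminal. Dually, neither is the other. Apply Lemma~\ref{terminal}. A fan joining the terminals would, by elimination, add a further fan or petal to $P$.
\end{proof}

\subsection*{Hinged paddles}

\begin{proposition}\label{hinged}
Let $M$ be pair-free, with disjoint wings $G_1,\dots,G_4$ and a further element $w$. Let $s$ be a contractible end of $G_1$, and let $G_2$ have ends $y$ and $c$, where $M/s/y$ has an $N$-minor. Let $Z$ consist of $w$ and the elements that form a tab with $s$. Suppose that, in $M/s$, each of $G_2,G_3,G_4$ is the interior of a fan with ends in $Z$, the first of which begins $(w,y)$. Suppose also that either
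\begin{enumerate}[label=\rm(\alph*)]
\item $w\cup G_1$ is an even fan from $w$ to $s$; or
\item $G_1$ and $G_2$ are triads, $w\in\cl(G_1)$, no triangle meets $G_1$, and each tab containing $s$ forms a circuit with a tab containing $c$.
\end{enumerate}
Then $M$ is structured.
\end{proposition}
\begin{proof}
In $M/s$, the set $Z$ spans a line $\ell$, and $\cl(G_j)=G_j\cup\ell$ for $j\ge2$, since $\lambda(G_j)=2$. Each $u\in Z$ is spanned by the disjoint sets $G_3$, $G_4$ and $(G_1\cup w)-\{s,u\}$, so it is in no triad of $M/s$. In $M$, each of $G_2,G_3,G_4$ spans $w$. Thus $M\ba w$ and $M\ba w/s$ are $3$-connected, by Lemma~\ref{tutte}.

Let $\Mo=\si(M/s/y)$, where we delete only elements of $G_2$. It is good by Lemma~\ref{whittle}. Let $Z^\circ=Z\cup c$ if $G_2$ is a triad and $c$ survives, and $Z^\circ=Z$ otherwise. As above, no triad of $\Mo$ meets $Z$, and hence none meets the line of $\Mo$ that contains $Z^\circ$.

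Extend $G_3,G_4$ to a maximal family of disjoint sets that avoid $G_1\cup G_2\cup w$ and are interiors of fans of $\Mo$, of length at least four, with ends in $Z^\circ$. By orthogonality these are wings of $M$, and each spans $w$. Let $P$ be their union with $G_1\cup G_2\cup w$. It is $3$-separating, and the terminals of $\Po$ lie in $Z^\circ$. If $|E-P|\le2$, then $P$ spans $M$, and so $E-P\subseteq\ell$.

\begin{sublemma}\label{nodel}
No $e\notin P$ is removable in $\Mo$, or lies in a triangle of $M/s$ with $y$.
\end{sublemma}
If $e$ is deletable in $\Mo$, or lies in such a triangle, then $\si(M\ba w/s/y\ba e)$ is good. As $M$ is pair-free, $M\ba w\ba e$ is not $3$-connected. By Lemma~\ref{lift}(ii) and (C4), $e$ is in a cocircuit $K$ of $M\ba w$ such that $K=\{s,e,g\}$, or $K-e$ lies in a line of $M\ba w/s$ through $y$. If this line has three or more elements, it lies in $G_2\cup\ell$. So $K$ does not meet both $G_3$ and $G_4$. It follows that $e\notin\ell$, and that $K-e\subseteq G_2$ or $K$ has the form $\{y,e,g\}$ or $\{s,e,g\}$. Both $y$ and $s$ are in circuits in $P-w$, so in every case $e\in\cl^*(P)$. But $e\notin\ell$ implies that $|E-P|\ge3$ and that $\Mo\ba e$ is $3$-connected, contrary to (C3). Finally, $e$ is not contractible in $\Mo$, by Lemma~\ref{lift}(i) applied to $M/s$. This proves \ref{nodel}.

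Fix a labelling of $\Mo$. It has at most one labelled element outside $P$. This follows from Lemma~\ref{terminal} if $|E-P|\ge3$. If $|E-P|=2$, neither element is $N$-deletable, by (C5) and \ref{nodel}, and so neither is $N$-contractible. Discard the wings, other than $G_1$ and $G_2$, that have no labelled element. We show that the remaining wings and $w$ form a hinged paddle.

By Lemma~\ref{closing}(iii), we can colour the tabs so that two have the same colour exactly when their union is a circuit. Those forming a triangle with $w$ make up one class, coloured $0$.

No tab forms a triangle of $M$ with an element $z\ne w$. Indeed, $z\notin P$ by orthogonality. For $G_1$, use the hypotheses and (C5). For $G_2$, use \ref{nodel} and (C5) in $M/s$. Any other remaining wing is the interior of a live fan of $\Mo$, so its ends are $N$-contractible there. Then $z$, which is spanned by $Z$ and so is in no triad of $\Mo$, would be deletable, contrary to \ref{nodel}.

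Call an element \emph{active} if it is in no tab of colour $0$ and it is
\begin{itemize}
\item $s$, or an end of a wing other than $G_1$; or
\item in a triad wing whose three tabs all lie in triangles of $\Mo$; or
\item in $G_1$, in case (b).
\end{itemize}
If $e,e'$ are active and in different wings, then $M/e/e'$ has an $N$-minor. To see this, note that $G_2$ is already reduced in $\Mo$, and the other wings apart from $G_1$ can be reduced simultaneously by Lemma~\ref{live}. A wing can be reduced by contracting either end. A triad of the second kind above can be deleted entirely, so any one of its elements can be contracted. In case (b), we use in the same way that $\Mo=M/s\ba G_2\cong M/c\ba G_1$.

An active element $e$ is in no triangle, so $M/e$ is $3$-connected. This follows from Lemma~\ref{tutte} if its triad meets a triangle, and otherwise from Lemma~\ref{whittle}, since the triad spans $w$. By the same reasoning in $M/e$, the element $e'$ must be in a triangle of $M/e$. Let $S(e)$ be the set of colours of the tabs containing $e$. By Lemma~\ref{closing}(ii),
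\[S(e)\cap S(e')\ne\emptyset\quad\text{for active $e,e'$ in different wings.}\]
A wing has exactly one active element if it uses colour $0$, and at least two, with different sets $S$, otherwise.

If every wing uses colour $0$, the sets $S(e)$ have a common colour or are all pairs in a $3$-set. So (H1) or (H2) holds. If a wing of length at least five has colours $1,2$, then $S(e')=\{1,2\}$ for all active $e'$ in other wings, and (H3) holds.

Otherwise let $G$ be a triad with colours $1,2,3$, taking $G=G_1$ in case (b). If not all its elements are active, let $3$ be the colour of the tab formed by its ends. This tab is in no triangle of $\Mo$, so $3\notin S(s)$, and hence $S(s)=\{1,2\}$. In either case each active $e'\notin G$ is $s$ with $S(s)=\{1,2\}$, or has $S(e')$ meeting all three pairs in $\{1,2,3\}$. So $S(e')$ is one of these pairs, and (H2) holds.
\end{proof}

\subsection*{Triad-paddles}

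Let $R$ be a triad-paddle with at least three triads in a $3$-connected matroid $M$. Each $h\in\cl(R)-R$ is spanned by each triad of $R$. So, by (C6),
\begin{enumerate}[label=\rm(T\arabic*)]
\item each $h\in\cl(R)-R$ is in no triad, and $M\ba h$ is $3$-connected.
\end{enumerate}
Contracting an element given by Lemma~\ref{tutte} and using (T1) twice, we see that
\begin{enumerate}[label=\rm(T\arabic*),start=2]
\item if a triad $T$ avoids $R$, meets no triangle, and has $r(R\cup T)=r(R)+1$, then $M\ba T$ is $3$-connected.
\end{enumerate}
No circuit or cocircuit meets $R$ in a single element, and a triangle meeting $R$ consists of a tab and an element of $\cl(R)-R$. In particular, $M$ is not a wheel or whirl.

\begin{lemma}\label{oneout}
Let $M$ be good, with $R$ as above. If all removable elements lie in $R\cup X$, where $|X|\le1$, then each labelling has at most one labelled element outside $R\cup X$.
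\end{lemma}
\begin{proof}
A live maximal fan has a rim end in $R$, so its first triangle meets $R$. By (T1), the fan has length four and lies in $R\cup X$. So Lemma~\ref{cover} applies unless exactly two elements $q,q'$ lie outside $R\cup X$ and both are labelled. Then $E-R$ is a triad or is spanned by $R$. In the first case the triad meets no triangle, and one of $q,q'$ is $N$-contractible. By (T2) and (C4) it is contractible. In the second case neither is $N$-deletable, by (T1), so both are contracted. But $M/q/q'$ is disconnected, so $q'$ is $N$-deletable. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{copaddle}
Let $M$ be good, with $R$ as above. Suppose that no triangle meets $R$, that $R$ contains every contractible element, and that no deletion of two elements is good. Then some labelling has all but at most two labelled elements in the disjoint union of $R$ and a possibly empty triangle-copaddle.
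\end{lemma}
\begin{proof}
\emph{Case 1: $M\ba d$ has a live triangle for some deletable $d$.}

For any such $d$, call a pair a \emph{$d$-leg} if it forms a triangle with $d$, and call a triad of $M\ba d$ \emph{new} if it is not a triad of $M$. A new triad meets every $d$-leg. Any other triad contains each $d$-leg that it meets.

As $M\ba d$ has no deletable element, each live triangle lies in a live maximal fan $\Phi=(e,t,y,x,\dots,e')$, and both ends of such a fan are rims. They are contractible in $M\ba d$ and are not in $R$, so they lie in $d$-legs $A$ and $A'$.

Say that $\Phi$ has \emph{type 1} if $\{e,e'\}$ is a $d$-leg. Its new triads are then exactly the first and last. If $\Phi$ does not have type~1, then $A\cup A'\not\subseteq\Phi$, by elimination and Lemma~\ref{closing}(i). Say $A=\{e,k\}$ with $k\notin\Phi$. Then the first triad is new and the last is not, so $A'$ lies in the last triad and meets the first. Hence $|\Phi|=5$ and $A'=\{y,e'\}$. Call this \emph{type 2}.

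In both types, $t$ is in no triad of $M$. By the duals of (C5) and Lemma~\ref{closing}(i), such a triad would be $\{t,x,z\}$ with $|\Phi|=5$ and $z\notin\Phi$. Then $(z,t,x,y,e')$ is a live maximal fan of $M\ba d$. The $d$-leg through $z$ lies in $\{t,x,z\}$ and meets $\{e,t,y\}$, so it is $\{z,t\}$. Thus neither triad of this fan is new, which fits neither type.

Suppose that $\Phi$ has type~2. Then $t$ is deletable by Lemma~\ref{tutte}, and $(x,e',y,d,e,k)$ is a live fan of $M\ba t$. A maximal fan extending it has type~1, yet its new triad $\{y,d,e\}$ is neither first nor last. So type~2 never occurs.

By Lemma~\ref{tutte}, after reversing $\Phi$ if necessary, $t$ is deletable. In $M\ba t$, the live triangle $T'=\{d,e,e'\}$ meets the new triad $\{y,d,e\}$. So these lie in a maximal fan $\Phi'$ of type~1 with end $y$. The other end forms a triangle with $\{t,y\}$, and it must be $x$, as $y$ is in no triangle of $M\ba t$. Since $x$ is in no triangle of $M\ba t$, and $e'$ is in none of $M\ba d$, we get $|\Phi|=|\Phi'|=5$. Now $\{t,y,d,e\}$ and $\{x,y,d,e'\}$ are cocircuits, and so is one of $\{t,x,d,e'\}$ and $\{t,x,e,e'\}$. The former would, by elimination, give a cocircuit inside the triangle $\{t,y,x\}$. So $\{t,y,x\}\cup T'$ is a triangle-copaddle. Extend it to a maximal one, $R'$.

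An element outside $R$ that is contractible in $M\ba d$ is in a $d$-leg, which meets $\{e,t,y\}$. So it lies in $\cl(R')$, and hence is $e$ or $e'$. Thus every live maximal fan of $M\ba d$ has ends $e,e'$, and its interior forms a triangle-copaddle with $T'$. By Lemma~\ref{ow}, elimination and maximality, it lies in $R'$. Now apply Lemma~\ref{cover} to $M\ba d$, with $P_1=R$ and $P_2=R'-d$.

\smallskip
\emph{Case 2: there is no such $d$.}

By Lemma~\ref{oneout}, applied to $M$ and then to $M\ba t$, we may assume that some $t$ is deletable and that some $y\notin R$ is contractible in $M\ba t$. Then $y$ is in a triangle $T=\{t,y,x\}$, and in no other. Let $M'=M\ba t/y$. By Lemma~\ref{lift}(i), the contractible elements of $M'$ lie in $R\cup x$. If no element other than $x$ is deletable in $M'$, Lemma~\ref{oneout} finishes the proof, with $T$ as the triangle-copaddle.

So let $d\ne x$ be deletable in $M'$, and put $\Mo=M'\ba d$. It suffices to show that the removable elements of $\Mo$ lie in $R\cup x$. As $T$ is live in $M\ba d$, that matroid is not $3$-connected. By Lemma~\ref{lift}(ii) and orthogonality, $d$ is in a cocircuit $K\subseteq T\cup d$. Since $t$ is in no triad, $K$ is $\{y,x,d\}$ or $T\cup d$. Moreover, $\cl^*(T)=T\cup d$, since a further element $g$ would make $x$ a loop or coloop of $\Mo\ba g$. An element other than $x$ that is deletable in $\Mo$ is deletable in $M'$, and so lies in $\cl^*(T)$. Hence there is none.

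Suppose that $e\notin R\cup x$ is contractible in $\Mo$. Then $M/e$ has a $2$-separation $(U,V)$ with $|U\cap E(\Mo)|\le1$. Suppose that $U$ contains some $g\notin T\cup d$. Then $\{t,y\}\not\subseteq U$, as otherwise $U\cup x$ gives a $2$-separation of $\Mo/e$. So $T\subseteq\cl(V)$, and it follows that $g$ is parallel to $d$, $y$ or $t$ in $M/e$. These contradict, respectively, orthogonality with $K$, the uniqueness of $T$, and the simplicity of $\Mo/e$. Hence $U\subseteq T\cup d$, and $e\in\cl(T\cup d)$.

In $M/e$, the set $T\cup d$ has rank two and is the small side of a $2$-separation. By Lemma~\ref{sum}, $M/e/d$ has an $N$-minor. In it, $t$ and $x$ are loops or parallel to $y$, so $M/d\ba t\ba x$ has an $N$-minor. By Lemma~\ref{whittle}, $\si(M/d)$ is $3$-connected. As $d\notin R$, it lies in a triangle, which contains exactly one of $t$ and $x$. If it contains $x$, it is live in $M\ba t$. If it contains $t$, then $K=T\cup d$, so $\{x,y\}$ is in no triad. Then $M\ba x$ is good, since $M\ba x/y\cong M'$, and the triangle is live in $M\ba x$. Either way we are in Case~1; a contradiction.
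\end{proof}

\begin{proposition}\label{triads}
Let $M$ be pair-free, with a triad-paddle $T_1\cup\dots\cup T_6$ that meets no triangle, such that $M\ba(T_1\cup T_2\cup T_3)$ has an $N$-minor. Then $M$ is structured.
\end{proposition}
\begin{proof}
Extend to a maximal triad-paddle $R$. By elimination, no triangle meets $R$, and a pair outside $R$ that forms a circuit with one tab has the colour of that tab. For $0\le j\le3$, the matroid $M_j=M\ba(T_1\cup\dots\cup T_j)$ is good, by (T2). Its cocircuits avoiding $R$ are cocircuits of $M$.

A simple matroid with an independent triad whose deletion is $3$-connected is itself $3$-connected. So removals outside $R$ that give a good minor of $M_j$ also give one of $M_{j-1}$, in each of the cases we need: deleting at most two elements, contracting one, or deleting one and contracting one. (A contracted element is not in $\cl(R)$, so $T_j$ stays independent.) In particular, no deletion of two elements from $M_j$ is good. By Lemma~\ref{copaddle}, we may assume that some $c\notin R$ is contractible in $M_3$.

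\begin{sublemma}\label{twolegs}
If $e\notin R$, $M/e$ is $3$-connected, and $M_1/e$ has an $N$-minor, then $e$ lies in two pairs of different colours.
\end{sublemma}
Each element of $T_1$ is $N$-contractible in $M/e$, so lies in a triangle of $M/e$ by Lemma~\ref{tutte}. As $e\notin\cl(T_1)$, two such triangles give distinct pairs.

\begin{sublemma}\label{four}
We may assume that, whenever $e\notin R$ is contractible in $M_2$, and $\{e,h\}$ and $\{e,h'\}$ have different colours, $\{e,h,h'\}$ is not a triad.
\end{sublemma}
Suppose that it is a triad $T$. Contracting the appropriate element of $T_2$ in $M_1/e$ makes the other two parallel to $h$ and $h'$. So $M_1\ba T=M_1/e\ba h\ba h'$ has an $N$-minor. If $T$ meets no triangle, then \ref{twolegs} applies to $h$ or $h'$, by Lemma~\ref{tutte}. By orthogonality and Lemma~\ref{closing}(iii), the three pairs in $T$ then have the three colours, contrary to the maximality of $R$. So there is a triangle $\{w,h,h'\}$. Now Proposition~\ref{hinged}(b) applies with $(G_1,\dots,G_4)=(T_1,T,T_2,T_3)$ and $y=h$, where $s\in T_1$ is common to the tabs with the colours of $\{e,h\}$ and $\{e,h'\}$. This proves \ref{four}.

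Let $\{c,f\}$ and $\{c,f'\}$ have different colours. Using $T_3$ as we used $T_2$, and (T1), we see that $M_2/c\ba f\ba f'$ is good. As $M_2\ba f\ba f'$ is not, $c$ is in a cocircuit $K\subseteq\{c,f,f',g\}$ for some $g$. By orthogonality and \ref{four}, $K=\{c,f,f',g\}$ and $g\notin R$. A triad through $c$ would contain $f$ and $f'$, so $M_2\ba f$ and $M_2\ba f'$ are good.

\begin{sublemma}\label{capcon}
If $e\notin R\cup K$ is contractible in $M_2\ba f'$, then $\{e,f'\}$ lies in a triangle. The same holds for $f$.
\end{sublemma}
Otherwise $e$ is contractible in $M_2$, and lies in pairs $\{e,h\}$ and $\{e,h'\}$ of different colours. These avoid $K$, by orthogonality. As before, $M_1\ba f'/e\ba h$ is good while $M_1\ba f'\ba h$ is not. So $e$ is in a cocircuit within $\{e,h,f',g'\}$ for some $g'$. By orthogonality it contains $h$ and $h'$ and, since it avoids $c$, it avoids $f'$. This contradicts \ref{four}, and proves \ref{capcon}.

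The matroid $M_2\ba f\ba f'/g$ is good. If $g$ is in no triangle with $f$ or $f'$, then $g$ is contractible in $M_2$, and (K1) holds by \ref{twolegs} and orthogonality. So, by symmetry, let $\{f,g,k\}$ be a triangle. If $k\in K$, then (K2) holds. Otherwise $(c,f,g,k)$ is a live fan of $M_2\ba f'$. Extend it to a maximal fan, which starts at $c$. The other end $e$ is a rim outside $R\cup K$, so $\{e,f'\}$ lies in a triangle. The last triad avoids $c$. By orthogonality with the circuits given by $\{c,f'\}$ and $\{c,f\}$, it is a triad of $M$ and avoids $f$. The third element of the triangle lies in this triad and in $K$, so it is $g$. Thus the fan is $(c,f,g,k,e)$, and (K3) holds.

Let $P$ be the resulting capped triad-paddle, and let $\Mo=M_2\ba f'$. A triangle through $f'$ lies in $\cl(K)$. So, by \ref{capcon} and (C3), no element outside $P$ is removable in $\Mo$. Each element of $\Po$ is in a triad and in a circuit within $\Po$. So there are no terminals, and Lemma~\ref{terminal} completes the proof.
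\end{proof}

\section{Proof of the theorem}\label{proof}

It remains to handle the two kinds of cone.

\begin{lemma}\label{real}
A pair-free matroid $M$ with a cone of size five is structured.
\end{lemma}
\begin{proof}
By Lemmas~\ref{cone} and \ref{even}, there are four maximal even fans $w\cup G_i$, with spoke end $w$ and disjoint interiors, that can be reduced simultaneously. Let their rim ends be $s_i$. If these coincide, use Proposition~\ref{spikes}(i). If $s_i\ne s_j$, then $s_j$ is $N$-contractible in the good matroid $M/s_i$, so lies in a triangle there. The corresponding $4$-element circuit of $M$ has two elements in each of the two last triads. By orthogonality, no third fan ends at $s_i$ or $s_j$. So we may assume that the $s_i$ are distinct. For $j\ge2$, a tab of $G_1$ containing $s_1$ forms a circuit with a tab of $G_j$ containing $s_j$. After reordering $G_j$ if it is a triad, $G_j$ is the interior of a live fan of $M/s_1$ from $w$ to an element that forms a tab with $s_1$. Hence Proposition~\ref{hinged}(a) applies.
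\end{proof}

\begin{lemma}\label{virtual}
A pair-free matroid $M$ with a virtual cone is structured.
\end{lemma}
\begin{proof}
Let the cone be in $M/s$, with tip $x$ and legs $L_i$, and let $K$ be the cocircuit containing $\{x,s\}$. By Lemma~\ref{real}, assume that $M$ has no cone of size five. If $L_i$ meets a triad of $M/s$, take $F_i$ as in Lemma~\ref{cone}(iii), choosing it so that its last triple is a triangle of $M$ if possible, and let $G_i$ be its interior. Otherwise let $G_i=L_i$. The sets $G_i$ are disjoint, and we keep $20$ that avoid $K$. For these, $L_i\cup L_j$ is a circuit of $M$, by elimination.

\smallskip
\emph{Case 1: six legs, say $L_1,\dots,L_6$, meet no triad of $M/s$.}

By Lemma~\ref{cone}(ii), we may assume that $M/s\ba d$ is good, with a cone on $L_3,\dots,L_6$, for some $d\in L_1$. Let $d'\in L_j$, where $3\le j\le6$. A cocircuit containing $s$ and contained in some $\{s,g,d,d'\}$ must have $g=x$, by orthogonality with the circuits $L_k\cup\{x,s\}$. It then avoids $d$ and $d'$, by orthogonality with $L_1\cup L_2$ and $L_j\cup L_2$. So no such cocircuit exists. Hence $M\ba d$ is good, and $d'$ is not deletable in $M/s\ba d$.

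By Lemma~\ref{cone}(ii) again, we may assume that $L_3,L_4,L_5$ lie in triads of $M/s\ba d$. These avoid $x$, so $L_1\cup L_j$ is a cocircuit of $M$ for $j=3,4,5$. By elimination, $L_1,L_3,L_4,L_5$ are the petals of a fan-spike. A triangle of $M$ through $c_3$ would have the form $L_3\cup w$, by orthogonality, and then $L_4\cup w$ would be a triangle too. This forces $w\in\{x,s\}$, which is impossible as $L_3\cup\{x,s\}$ is a circuit. So, by Lemma~\ref{whittle} and the quad $L_3\cup L_4$, both $M/c_3$ and $M\ba d/c_3$ are good. Now use Proposition~\ref{spikes}(ii).

\smallskip
We may now assume that there are $15$ fans $F_i$. As $M/s$ has no contractible element, each has a spoke end $t_i\ne x$, and $G_i$ is a wing of $M$. The $F_i$ can be reduced simultaneously. By Lemma~\ref{closing}(ii), and (C5) in $M/s$:
\begin{sublemma}\label{ends}
A triangle of $M$ containing an end of $G_i$ is the last triple of $F_i$, unless $G_i$ is a triad and the triangle contains both its ends.
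\end{sublemma}

\emph{Case 2: the last triples of $F_1,\dots,F_5$, say, are triangles of $M$.}

Then $F_i-x$ is an even fan $(t_i,y_i,\dots,s_i)$ of $M$ whose last pair is $L_i$. A triad of $M$ through $t_i$ would contain $s$ and an element of $G_i$, and so would meet $L_j\cup\{x,s\}$ in one element. Hence $t_i$ is deletable in $M$. The $t_i$ are not all equal, since $M$ has no cone of size five. If $t_i\ne t_j$, then $t_j$ is $N$-deletable in $M\ba t_i$, so lies in a triad there. The corresponding $4$-element cocircuit has two elements in each of the two last triples. By orthogonality with the other triangles of $F_i$ and $F_j$, it is $\{t_i,y_i,t_j,y_j\}$. Orthogonality now shows that all five $t_i$ are distinct, so the $F_i-x$ are the petals of a fan-spike. By \ref{ends} and these cocircuits, $s_1$ is in no triangle. So $M/s_1$, $M\ba t_2$ and $M\ba t_2/s_1$ are good, and we use Proposition~\ref{spikes}(ii).

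\smallskip
\emph{Case 3: for eleven indices, the last triple of $F_i$ is not a triangle of $M$.}

For these, $t_i\in K-\{x,s\}$ by orthogonality, so we may assume that $t_1=\dots=t_6$. Let $G_i$ have ends $a_i\in L_i$ and $b_i$, and last tab $L_i'$. By elimination, the sets $L_i'\cup L_j'$ are circuits, as the sets $L_i\cup L_j$ are. By \ref{ends} and the choice of $F_i$, neither $a_i$ nor $b_i$ is in a triangle of $M$.

By Lemma~\ref{tutte} and symmetry, assume that $a_1$ is contractible. For $2\le j\le6$, the element $b_j$ is $N$-contractible in $M/a_1$, and its triad meets a triangle there. So $b_j$ is in a triangle of $M/a_1$, and a tab containing $a_1$ forms a circuit with a tab containing $b_j$. By Lemma~\ref{closing}(iii), the first tab is not $L_1$ and the second is not $L_j'$. Hence $G_1,\dots,G_6$ are triads forming a triad-paddle, which meets no triangle. The matroid $M/\{a_1,\dots,a_6\}$ has an $N$-minor, and in it the elements of $G_j-a_j$ are parallel to those of $G_1-a_1$. So $M\ba(G_2\cup\dots\cup G_6)$ has an $N$-minor, and Proposition~\ref{triads} applies.
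\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $M$ is pair-free. If $M$ is a wheel or whirl, then (ii)(b) holds with $P=E(M)$. Otherwise, by duality, we may assume that $r(M)-r(N)\ge5000$. By Lemma~\ref{step}, $M$ or $M^*$ has a long fan, a cone of size five, or a virtual cone. The theorem follows from Proposition~\ref{longfan} and Lemmas~\ref{real} and \ref{virtual}.
\end{proof}

\section{Epilogue}\label{epilogue}

\subsection*{Two extra elements are needed}

The following example uses the idea of an augmented $3$-separator from \cite{III}. Let $N=F_7$ and $a\in E(N)$. Take the free coextension of $N$ by $z$, place $h_1,h_2,h_3$ freely on the line through $a$ and $z$, add $d$ freely, and delete $a$. The resulting rank-$4$ matroid $M_0$ is $3$-connected, since its eleven points are not covered by a line and a plane. Add to $K_{3,n}$, with $n$ large, a triangle $\{h_1,h_2,h_3\}$ on the class of size three. Take the generalised parallel connection of its cycle matroid with $M_0$, and delete the triangle. By (T1), the result $M$ is $3$-connected, and it has a triad-paddle $R$ with $n$ triads.

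Since $F_7$ has no cocircuit of size at most three, an $F_7$-minor of $M$ deletes each triad of $R$ or contracts one of its elements. So it is a minor of $M_0$, up to replacing the $h_i$ by parallel copies from $R$. Every plane of $M_0$ with at least four points contains $z$. So, for $p\ne z$, all non-trivial lines of $M_0/p$ pass through $z$, and $M_0/p$ has no $F_7$-restriction. Hence every labelling of $M$ contracts $z$, deletes $d$, and otherwise labels only elements of $R$.

Thus $d$ is the only deletable element. The matroid $M/z$ is not $3$-connected, and any two elements of $R$ lie in a $4$-element circuit. So $M$ has no $N$-detachable pair. Each element of a structure in Theorem~\ref{main}(ii) lies in a triangle, a triad or a $4$-element cocircuit, and this is not true of $z$ or $d$. So two labelled elements lie outside $P$, however $P$ and $N'$ are chosen.

\subsection*{The threshold}

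The constant $10^4$ comes from the counting in Section~\ref{setup}; the arguments of Section~\ref{particular} need only a few spare elements. We have not determined the least constant for which Theorem~\ref{main} holds. It is natural to ask whether it is $10$, as in \cite{III}. Deciding this would require an analysis of structures with only two or three short petals, which our counting avoids.

\begin{thebibliography}{99}
\bibitem{Bix} R.~E. Bixby, A simple theorem on 3-connectivity, \emph{Linear Algebra Appl.} 45 (1982), 123--126.
\bibitem{BST} N.~Brettell, C.~Semple and G.~Toft, Detachable pairs in 3-connected matroids and simple 3-connected graphs, arXiv:2409.13834.
\bibitem{I} N.~Brettell, G.~Whittle and A.~Williams, $N$-detachable pairs in 3-connected matroids I: unveiling $X$, \emph{J. Combin. Theory Ser. B} 141 (2020), 295--342.
\bibitem{II} N.~Brettell, G.~Whittle and A.~Williams, $N$-detachable pairs in 3-connected matroids II: life in $X$, arXiv:1804.06029.
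\bibitem{III} N.~Brettell, G.~Whittle and A.~Williams, $N$-detachable pairs in 3-connected matroids III: the theorem, arXiv:1804.06588.
\bibitem{Lem} M.~Lemos, On 3-connected matroids, \emph{Discrete Math.} 73 (1989), 273--283.
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{OW} J.~Oxley and H.~Wu, On the structure of 3-connected matroids and graphs, \emph{European J. Combin.} 21 (2000), 667--688.
\bibitem{Tut} W.~T. Tutte, Connectivity in matroids, \emph{Canad. J. Math.} 18 (1966), 1301--1324.
\bibitem{Whi} G.~Whittle, Stabilizers of classes of representable matroids, \emph{J. Combin. Theory Ser. B} 77 (1999), 39--72.
\bibitem{Wil} A.~Williams, \emph{Detachable pairs in 3-connected matroids}, Ph.D. thesis, Victoria University of Wellington, 2015.
\end{thebibliography}

\end{document}
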